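\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\EE}{\hat{\mathscr E}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\title{\bf A Short Proof of the Wasserstein Convergence Rate for
Empirical Measures of Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of F.-Y. Wang's upper bound for the Wasserstein
distance between the empirical measure of a subordinate, exponentially
ergodic Markov process and its invariant law. The main step is a variance
estimate which uses only Hilbert--Schmidt norms and the Laplace transform of
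the subordinator. It covers all parameter ranges at once and improves the
rate in some of them. The accompanying estimate for a fixed starting point is
shown to be false as printed, and a corrected version is proved.
\end{abstract}

\section{Introduction}

This note simplifies the proof of the main theorem of Wang
\cite[\S2.3]{W}. That theorem bounds $\E^\mu[\W_p(\mu_t^B,\mu)^2]$, where
$\mu_t^B$ is the empirical measure of a possibly degenerate and non-symmetric
Markov process, time-changed by a subordinator with Bernstein function $B$.

\subsection{The existing proof}

The usual way to bound such a distance goes back to Ambrosio, Stra and
Trevisan \cite{AST} and Ledoux \cite{L}. One smooths the empirical measure by
a heat semigroup and estimates a negative Sobolev norm of the resulting
density. See \cite{WZ} for symmetric diffusions, \cite{WW,Wn} for subordinate
diffusions, and \cite{Ws} for a survey. Wang \cite{W} observed that the
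smoothing semigroup $\hat P_t$ need only share its invariant measure with the
semigroup $P_t$ of the process. Related bounds, under other hypotheses or for
other distances, appear in \cite{PP,SWWZ,Wsl}. We know of no second proof of
the theorem in \cite{W}.

Since $P_t$ and $\hat P_t$ have no common eigenfunctions in general, the
proof in \cite[\S2.4]{W} works with kernels. It derives two covariance
bounds, one of which needs a small-time estimate for the subordinate heat
kernel taken from \cite{WW}. These are merged and integrated in time, with
separate cases according to the index $\alpha$ of $B$ and a dimension $d'$
attached to $P_t$. The result is inserted in a weighted Cauchy--Schwarz
inequality, the weight is optimized, and five rates come out.

\subsection{Idea of the present proof}

We keep the smoothing scheme of \cite{AST,L,W} and replace the computation
just described. By Parseval's identity, the variance of the smoothed density
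is controlled by
$$T(s)=\sum_i|\langle \hat P_re_i,P_s\hat P_re_i\rangle|$$
for an orthonormal basis $(e_i)$ of the mean-zero functions. We estimate this
sum \emph{before} the time change. Splitting $P_s$ evenly between the two
sides of the inner product shows that $T(s)$ is at most an exponential factor
times the smaller of $\|\hat P_r\|_{\HS}^2$ and $\|P_{s/3}\|_{\HS}^2$. This
minimum is dominated by a mixture of exponentials $\e^{-zs}$, and the time
change followed by integration in time turns $\e^{-zs}$ into $1/B(z)$.

Thus the subordinate heat kernel, the weight and the cases in $(\alpha,d')$
all disappear. The outcome, formula \eqref{var} below, is a non-symmetric
substitute for the eigenvalue sums of the type $\sum_i1/B(\lambda_i)$ that
occur in \cite{WZ,WW}. The bound by $\|\hat P_r\|_{\HS}^2$ is the first
covariance bound of \cite{W} in operator form. The second bound of \cite{W}
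takes one Hilbert--Schmidt norm from each semigroup, while we take both from
$P_t$. This is why the threshold $d'=4\alpha$ and its extra logarithm do not
arise here.

\subsection{Plan of the paper}

Section 2 states and proves Theorem \ref{T}. Its first part contains the
stationary estimate of \cite{W} for all values of the parameters. Its second
part, on a fixed starting point, differs from the statement in \cite{W},
because that statement is false; a counterexample is given in Section 3.
Like \cite{W}, we rely on Ledoux's transport inequality. Section 4 recalls
its proof, to confirm that it holds on a general metric space.

\section{Framework and main result}

The framework is that of \cite{W}. Let $(M,\rho)$ be a complete separable
length space. For $p\ge1$ and probability measures $\nu_1,\nu_2$ on $M$, let
$\W_p(\nu_1,\nu_2)$ be the infimum of $\|\rho\|_{L^p(\pi)}$ over their
couplings $\pi$. Given a probability measure $\mu$, we write
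$\mu(f)=\int f\,\dd\mu$, $\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$,
$\langle f,g\rangle=\mu(fg)$ and $p^*=p/(p-1)$.

\subsection{The subordinate process}

Let $X_t$ be a standard Markov process on $M$ with semigroup $P_t$ and
invariant probability measure $\mu$. The symbols $\E^\mu$ and $\E^x$ refer to
the initial laws $\mu$ and $\delta_x$. For $\alpha\in[0,1]$, let
${\bf B}^\alpha$ consist of the Bernstein functions $B$ with $B(0)=0$ and
$\liminf_{z\to\infty}z^{-\alpha}B(z)>0$. For $\alpha=0$ the last condition
only rules out $B\equiv0$, for which the time-changed process never moves.
Such a $B$ is continuous and positive on $(0,\infty)$, so
\begin{equation}\label{B}
\inf_{z\ge\varepsilon}z^{-\alpha}B(z)>0,\qquad \varepsilon>0.
\end{equation}
Let $S_t$ be a subordinator, independent of $X$, with
\begin{equation}\label{LT}
\E[\e^{-zS_t}]=\e^{-tB(z)},\qquad t,z\ge0,
\end{equation}
and put
$$X_t^B=X_{S_t},\qquad \mu_t^B=\frac1t\int_0^t\delta_{X_u^B}\,\dd u.$$

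\subsection{The reference diffusion}

Let $C_{b,L}(M)$ be the space of bounded Lipschitz functions, and let
$|\nabla g|(x)=\limsup_{y\to x}|g(y)-g(x)|/\rho(x,y)$ for $g\in C_{b,L}(M)$.
Let $\hat P_t=\e^{t\hat L}$ be the semigroup of a $\mu$-reversible diffusion
with intrinsic distance $\rho$. Its Dirichlet form $\EE$ has $C_{b,L}(M)$
dense in its domain, and $\EE(g,h)=\mu(\Gamma(g,h))$ for a square field
$\Gamma$ with $\Gamma(g,g)=|\nabla g|^2$ on $C_{b,L}(M)$. For other $h$ in
the domain, $|\nabla h|$ means $\Gamma(h,h)^{1/2}$.

Because the intrinsic distance is finite, only constants have zero energy.
We regard this irreducibility as part of the framework, as \cite{W} does when
inverting $\hat L$ on mean-zero functions. The two consequences we use are
\begin{equation}\label{ref}
|\EE(g,h)|\le\|\nabla g\|_{p^*}\|\nabla h\|_p,\qquad
\lim_{s\to\infty}\|\hat P_sf-\mu(f)\|_2=0\quad(f\in L^2(\mu)).
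\end{equation}

\subsection{Main result}

The following is assumption $(A_1)$ of \cite{W}.

\begin{enumerate}
\item[$(A)$] \emph{$p\in[2,\infty)$, the semigroup $\hat P_t$ has a symmetric
heat kernel $\hat p_t$ with respect to $\mu$, and for some
$\beta,\lambda,d,k>0$ and all $f\in L^2(\mu)$,}
\begin{align}
&\|\nabla\hat P_tf\|_p\le k\e^{-\lambda t}t^{-\beta}\|f\|_2,&&t>0,\label{A1}\\
&\int_M\hat P_t\rho(x,\cdot)^p(x)\,\mu(\dd x)\le(kt)^{p/2},&&t\in(0,1],\label{A2}\\
&\int_M\hat p_t(x,x)\,\mu(\dd x)\le k(1\wedge t)^{-d/2},&&t>0,\label{A3}\\
&\|P_tf-\mu(f)\|_2\le k\e^{-\lambda t}\|f\|_2,&&t\ge0.\label{A4}
\end{align}
\end{enumerate}

Let $d'\in(0,\infty]$. If $d'<\infty$, we require that $P_t$ have a heat
kernel $p_t$ with
\begin{equation}\label{A5}
\int_{M\times M}p_t(x,y)^2\,\mu(\dd x)\mu(\dd y)\le k(1\wedge t)^{-d'/2},
\qquad t>0.
\end{equation}
If $d'=\infty$, nothing is required and $1/d'=0$. For $K,t>0$ define
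$$\xi_t(K)=\begin{cases}
t^{-1},&K<1,\\
t^{-1}[\log(2+t)]^2,&K=1,\\
t^{-1/(2K-1)},&K>1.\end{cases}$$

\begin{thm}\label{T}
Assume $(A)$, and let $B\in{\bf B}^\alpha$ with $\alpha\in[0,1]$. Fix any
$\gamma\in[0,1)$ with $\gamma\le2\alpha/d'$, and put
$K=\beta+\frac d4(1-\gamma)$.
\begin{enumerate}
\item[$(1)$] There is a constant $c>0$ such that
\begin{equation}\label{main}
\E^\mu[\W_p(\mu_t^B,\mu)^2]\le c\,\xi_t(K),\qquad t>0.
\end{equation}
\item[$(2)$] Suppose that $X^B$ has a heat kernel $p_t^B$ with respect to
$\mu$. Then for $m\in[1,p]$, $q\in[1,2]$, $x\in M$ and $t>1$,
\begin{equation}\label{point}
\begin{split}
\E^x[\W_m(\mu_t^B,\mu)^q]\le{}&\frac{2^{q-1}}{t^{q/m}}\,
\E^x\bigg[\Big(\int_0^1\mu\big(\rho(X_u^B,\cdot)^m\big)\dd u\Big)^{q/m}\bigg]\\
&+2^{q-1}\|p_1^B(x,\cdot)\|_{\frac2{2-q}}\big(c\,\xi_{t-1}(K)\big)^{q/2}.
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.}
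(1) The choice $\gamma=\min\{2\alpha/d',\frac12\}$ gives
$$K=\beta+\frac d8\Big[1+\Big(1-\frac{4\alpha}{d'}\Big)^+\Big],$$
which is the exponent $K_{\beta,d,d',\alpha}$ of \cite{W}. The rate $\xi_t$
there equals $\xi_t(K)$, except that it carries a further factor $\log(2+t)$
when $d'=4\alpha$ and $K\ge1$. So \eqref{main} implies the stationary
estimate of \cite{W} in all five cases, and removes that factor. When
$d'<4\alpha$, one may take $\gamma>\frac12$ and obtain a smaller $K$.

(2) The estimate for a fixed starting point is printed in \cite{W}, and
repeated in \cite[\S4]{Ws}, in the form
\begin{equation}\label{printed}
\begin{split}
\E^x[\W_p(\mu_t^B,\mu)^q]\le{}&\frac{2^{q-1}}{t^q}\int_0^1
\E^x\big[\mu\big(\rho(X_u^B,\cdot)^p\big)^{q/p}\big]\dd u\\
&+2^{q-1}\|p_1^B(x,\cdot)\|_{\frac2{2-q}}(c\,\xi_{t-1})^{q/2}.
\end{split}
\end{equation}
Its derivation treats $\W_p(\cdot,\mu)$ as convex under mixtures, which is
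valid only for $\W_p(\cdot,\mu)^p$. Example 3.1 shows that \eqref{printed} is
false. Estimate \eqref{point} repairs it in two ways. With $m=1$ and Jensen's
inequality, it gives \eqref{printed} with $\W_1$ on the left. With $m=p$, it
keeps $\W_p$ and the second term, and changes the first term. For $p=2$ the
new first term, when finite, is $O(t^{-q/2})$, so the rate in $t$ is
unaffected. For $p>2$ it may dominate, and we make no claim about the
applications in \cite{W} that use \eqref{printed} with $p>2$.

\subsection{Proof of Theorem \ref{T}}

We use Ledoux's inequality \cite[Theorem 2]{L} in its dual form (see
Section 4): for every probability measure $\nu$ on $M$,
\begin{equation}\label{Led}
\W_p(\nu,\mu)\le p\sup\big\{\nu(g)-\mu(g):\
g\in C_{b,L}(M),\ \|\nabla g\|_{p^*}\le1\big\}.
\end{equation}
We also use three elementary properties of the Hilbert--Schmidt norm on
$L^2(\mu)$. It equals the $L^2(\mu\times\mu)$-norm of the kernel, it is
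unchanged on taking adjoints, and it does not increase on multiplying by a
contraction on either side.

For $r>0$, the measure $\mu_t^B\hat P_r$ has density
$f_{t,r}=\frac1t\int_0^t\hat p_r(X_u^B,\cdot)\,\dd u$, and
$\hat P_sf_{t,r}=f_{t,r+s}$. Put $N_r=(1\wedge r)^{-d/2}$. By Jensen's
inequality, stationarity and \eqref{A3},
\begin{equation}\label{triv}
\E^\mu\|f_{t,r}-1\|_2^2\le\|\hat P_r\|_{\HS}^2
=\int_M\hat p_{2r}(x,x)\,\mu(\dd x)\le kN_r.
\end{equation}
In particular, almost surely $f_{t,r}\in L^2(\mu)$ for all $r>0$. Below,
$c_1,c_2,\dots$ are positive constants independent of $t$ and $r$.

\begin{lem}\label{V}
For all $t,r>0$,
\begin{equation}\label{var}
\E^\mu\|f_{t,r}-1\|_2^2\le\frac{2k^2\e^{\lambda/2}}t\int_0^{N_r}
\frac{\dd y}{B\big(\frac\lambda6(1+y^{2/d'})\big)}
\le\frac{c_1}t\,N_r^{1-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\{f\in L^2(\mu):\mu(f)=0\}$, and set
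$g_i=\hat P_re_i$. Then $\mu(g_i)=0$ and
$\langle f_{t,r}-1,e_i\rangle=\mu_t^B(g_i)$. Conditioning on $S$ gives
$\E^\mu[g_i(X_v^B)g_i(X_{v+u}^B)]=\E\langle g_i,P_{S_u}g_i\rangle$. Hence, by
Parseval's identity,
\begin{equation}\label{par}
\E^\mu\|f_{t,r}-1\|_2^2=\sum_i\E^\mu[\mu_t^B(g_i)^2]
\le\frac2t\int_0^\infty\E[T(S_u)]\,\dd u,
\end{equation}
where $T(s)=\sum_i|\langle g_i,P_sg_i\rangle|$.

Since $P_sg_i$ has mean zero, \eqref{A4} yields
$$|\langle g_i,P_{3s}g_i\rangle|=|\langle P_s^*g_i,P_s(P_sg_i)\rangle|
\le k\e^{-\lambda s}\|P_s^*g_i\|_2\|P_sg_i\|_2.$$
Sum over $i$ and apply the Cauchy--Schwarz inequality. As $P_s$ and
$\hat P_r$ are contractions, \eqref{triv} and \eqref{A5} give
$$T(3s)\le k\e^{-\lambda s}\|P_s^*\hat P_r\|_{\HS}\|P_s\hat P_r\|_{\HS}
\le k^2\e^{-\lambda s}\,n(s),\qquad
n(s)=\min\{N_r,(1\wedge s)^{-d'/2}\},$$
where $n(s)$ is read as $N_r$ if $s=0$ or $d'=\infty$.

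For $0<y\le n(s)$ we have $sy^{2/d'}\le1+s$, that is,
$\e^{-\lambda s}\le\e^{\lambda/2}\exp[-\frac\lambda2s(1+y^{2/d'})]$.
Integrating over these $y$ and replacing $s$ by $s/3$, we get
$$T(s)\le k^2\e^{\lambda/2}\int_0^{N_r}
\exp\Big[-\frac\lambda6(1+y^{2/d'})s\Big]\dd y,\qquad s\ge0.$$
Insert this in \eqref{par}. By \eqref{LT},
$\int_0^\infty\E[\e^{-zS_u}]\,\dd u=1/B(z)$, which proves the first
inequality in \eqref{var}. The second follows because, by \eqref{B},
$B(\frac\lambda6(1+y^{2/d'}))\ge c_2(1+y^{2/d'})^\alpha\ge c_2y^\gamma$,
and $\gamma<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
{\bf (a)} Let $r\in(0,\frac12]$. The coupling
$\mu_t^B(\dd x)\hat p_{2r}(x,y)\mu(\dd y)$, stationarity and \eqref{A2} give
\begin{equation}\label{sm}
\E^\mu[\W_p(\mu_t^B,f_{t,2r}\mu)^p]\le(2kr)^{p/2}.
\end{equation}
Next, $f_{t,2s}-1=\hat P_s(f_{t,s}-1)$. So for $g\in C_{b,L}(M)$ with
$\|\nabla g\|_{p^*}\le1$, the heat equation, \eqref{ref} and \eqref{A1} give
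$$\langle g,f_{t,2r}-1\rangle
=2\int_r^\infty\EE\big(g,\hat P_s(f_{t,s}-1)\big)\dd s
\le2k\int_r^\infty\e^{-\lambda s}s^{-\beta}\|f_{t,s}-1\|_2\,\dd s.$$
By \eqref{Led}, $\W_p(f_{t,2r}\mu,\mu)$ is at most $p$ times the right side.
Using \eqref{sm}, $p\ge2$ and Minkowski's inequality in $L^2(\PP^\mu)$, we
obtain
\begin{equation}\label{chain}
\big(\E^\mu[\W_p(\mu_t^B,\mu)^2]\big)^{1/2}\le\sqrt{2kr}
+2pk\int_r^\infty\e^{-\lambda s}s^{-\beta}
\big(\E^\mu\|f_{t,s}-1\|_2^2\big)^{1/2}\dd s.
\end{equation}

{\bf (b)} By Lemma \ref{V}, the right side of \eqref{chain} is at most
$$\sqrt{2kr}+\frac{c_3}{\sqrt t}\Big(1+\int_r^1s^{-K}\dd s\Big).$$
For $t\ge1$, take $r=\frac12t^{-1}$ if $K\le1$, and
$r=\frac12t^{-1/(2K-1)}$ if $K>1$. This gives \eqref{main}. For $t<1$, take
$r=\frac12$ and use \eqref{triv} in \eqref{chain}. The resulting bound is a
constant, which suffices since $\xi_t(K)\ge(\log2)^2$. This proves (1).

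{\bf (c)} For (2) we follow \cite{W}, with the first term corrected. Let
$\bar\mu=\frac1{t-1}\int_1^t\delta_{X_u^B}\dd u$, so that
$\mu_t^B=\frac1t\mu_1^B+\frac{t-1}t\bar\mu$. Mix the product coupling of
$(\mu_1^B,\mu)$ with an optimal coupling of $(\bar\mu,\mu)$. Since
$\W_m\le\W_p$, this gives
$$\W_m(\mu_t^B,\mu)\le
\Big(\frac1t\int_0^1\mu\big(\rho(X_u^B,\cdot)^m\big)\dd u\Big)^{1/m}
+\W_p(\bar\mu,\mu).$$
By the Markov property at time $1$ and H\"older's inequality,
\begin{align*}
\E^x[\W_p(\bar\mu,\mu)^q]
&=\int_Mp_1^B(x,y)\,\E^y[\W_p(\mu_{t-1}^B,\mu)^q]\,\mu(\dd y)\\
&\le\|p_1^B(x,\cdot)\|_{\frac2{2-q}}
\big(\E^\mu[\W_p(\mu_{t-1}^B,\mu)^2]\big)^{q/2}.
\end{align*}
Now \eqref{point} follows from \eqref{main} and
$(a+b)^q\le2^{q-1}(a^q+b^q)$.
\end{proof}

\subsection{A refinement for $p=2$}

Lemma \ref{V} also removes the loss noted in \cite[Remark 6.1]{W}. Assume
$(A)$ with $p=2$, and let $d(1-\gamma)=2$. By \eqref{A3} and irreducibility,
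$\hat L$ has a spectral gap. So \eqref{Led} and the spectral theorem give,
for $r\in(0,1]$,
\begin{align*}
\W_2(f_{t,r}\mu,\mu)^2&\le4\|(-\hat L)^{-1/2}(f_{t,r}-1)\|_2^2
=8\int_r^\infty\|f_{t,s}-1\|_2^2\,\dd s\\
&\le8\int_r^1\|f_{t,s}-1\|_2^2\,\dd s+c_4\|f_{t,1}-1\|_2^2.
\end{align*}
Taking $r=1/t$ and using \eqref{var} and \eqref{sm}, we find
$$\E^\mu[\W_2(\mu_t^B,\mu)^2]\le c_5\,t^{-1}\log(2+t),\qquad t\ge1.$$
For an elliptic diffusion on a compact four-dimensional manifold, one has
$d=d'=4$, $\alpha=1$ and $\gamma=\frac12$. In that case $t^{-1}\log t$ is
known to be the exact order \cite[\S3]{Ws}, whereas the theorem of \cite{W}
gives $t^{-1}(\log t)^3$.

\section{A counterexample for a fixed starting point}

This section is not needed for Theorem \ref{T}. It explains why
\eqref{printed} had to be changed.

\paragraph{Example 3.1.}
Let $M=\R$, $\mu(\dd x)=Z^{-1}\e^{-x^4/4}\dd x$ and $B(z)=z$. Let
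$P_t=\hat P_t$ be generated by $L=\partial_x^2-x^3\partial_x$. Then $(A)$
holds for $p=2$, but \eqref{printed} with $p=q=2$ fails for every constant
$c$.

\begin{proof}
{\bf (a)} The operator $-L$ is unitarily equivalent to
$$-\partial_x^2+\tfrac14x^6-\tfrac32x^2\ \ge\ -\partial_x^2+x^2-C$$
for some $C>0$. By the min--max principle, its spectrum is discrete and its
eigenvalues satisfy $\lambda_i\ge2i+1-C$ for $i\ge0$. The eigenvalue
$\lambda_0=0$ is simple. The spectral theorem now gives \eqref{A1} with
$\beta=\frac12$, \eqref{A3} with $d=2$, and \eqref{A4}. For $h(x)=x$, the
left side of \eqref{A2} is
$2\langle h,h-P_th\rangle\le2t\,\EE(h,h)=2t$. Thus $(A)$ holds.

We also use the classical fact \cite{KKR} that the diffusion semigroup
associated with $\e^{-a|x|^\delta}\dd x$ is ultracontractive when $a>0$ and
$\delta>2$. In particular, $\|p_1\|_\infty:=\sup_{x,y}p_1(x,y)<\infty$.

{\bf (b)} Put $I(x)=\int_0^1\E^x[X_u^2]\,\dd u$, which is finite because
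$Lx^2\le2$. The function $\psi(x)=\log(1+x^2)$ has bounded derivative and
satisfies $L\psi\ge-1-2x^2$. By It\^o's formula,
$$\psi(x)-1-2I(x)\le\E^x[\psi(X_1)]\le\|p_1\|_\infty\,\mu(\psi).$$
Hence $I(x)\to\infty$ as $x\to\infty$.

{\bf (c)} Let $\sigma^2=\mu(h^2)$. Integrating
$|y-z|^2\ge\frac12y^2-z^2$ against any coupling of $\mu_t^B$ and $\mu$, we
obtain
$$\E^x[\W_2(\mu_t^B,\mu)^2]\ge\frac{I(x)}{2t}-\sigma^2,\qquad t>1.$$
The right side of \eqref{printed} is at most
$2t^{-2}(I(x)+\sigma^2)+2c\|p_1\|_\infty\xi_{t-1}$. Fix $t>4$, divide by
$I(x)$ and let $x\to\infty$. Then \eqref{printed} would give
$1/(2t)\le2/t^2$, which is false.
\end{proof}

The same argument shows that, for $m=p=q=2$, the factor $t^{-1}$ in the first
term of \eqref{point} cannot be replaced by any factor that is $o(t^{-1})$.

\section{Ledoux's inequality on a metric space}

We recall the proof of \eqref{Led}. The argument is due to Ledoux \cite{L};
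see also \cite[\S3.2]{BC} for a dual formulation on compact spaces. For
$\varphi\in C_{b,L}(M)$, let $Q_0\varphi=\varphi$ and
$$Q_s\varphi(x)=\inf_{y\in M}
\Big\{\varphi(y)+\frac{\rho(x,y)^p}{p\,s^{p-1}}\Big\},\qquad s>0.$$
Two standard facts are needed. First, $Q_s\varphi(x)$ is bounded and
Lipschitz in $(s,x)$, and for every $x$ and almost every $s$,
$$\partial_sQ_s\varphi(x)\le-\frac1{p^*}|\nabla Q_s\varphi|^{p^*}(x);$$
see \cite[\S3, Theorem 3.5]{AGS}. Second, Kantorovich duality
\cite[Theorem 5.10]{V} gives
$$\frac1p\W_p(\nu,\mu)^p=\sup_{\varphi\in C_{b,L}(M)}
\{\nu(Q_1\varphi)-\mu(\varphi)\}.$$

Let $D$ be the supremum in \eqref{Led}, which we may assume finite. Put
$\nu_s=(1-s)^p\mu+(1-(1-s)^p)\nu$ and $a_s=\|\nabla Q_s\varphi\|_{p^*}$. Since
$\nu_s\ge(1-s)^p\mu$, for almost every $s\in(0,1)$ we have
$$\frac{\dd}{\dd s}\nu_s(Q_s\varphi)
\le pD(1-s)^{p-1}a_s-\frac1{p^*}(1-s)^pa_s^{p^*}\le\frac{(pD)^p}p,$$
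where the last step is Young's inequality. Integrating over $(0,1)$ and
taking the supremum over $\varphi$ proves \eqref{Led}.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Density of Lipschitz
functions and equivalence of weak gradients in metric measure spaces}, Rev.
Mat. Iberoam. 29 (2013), 969--996; arXiv:1111.3730.

\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, \emph{A PDE approach to a
2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019),
433--477.

\bibitem{BC} B. Borda, J.-C. Cuenin, \emph{Smoothing inequalities for
transport metrics in compact spaces}, arXiv:2510.21380.

\bibitem{KKR} O. Kavian, G. Kerkyacharian, B. Roynette, \emph{Quelques
remarques sur l'ultracontractivit\'e}, J. Funct. Anal. 111 (1993), 155--196.

\bibitem{L} M. Ledoux, \emph{On optimal matching of Gaussian samples}, Zap.
Nauchn. Sem. POMI 457 (2017), 226--264.

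\bibitem{PP} G. Pag\`es, F. Panloup, \emph{Convergence rate of the occupation
measure of classes of ergodic processes toward their invariant distribution
in mean Wasserstein distance}, arXiv:2605.05986.

\bibitem{SWWZ} R. L. Schilling, J. Wang, B. Wu, J.-X. Zhu, \emph{Convergence
rates for the $p$-Wasserstein distance of the empirical measures of an
ergodic Markov process}, arXiv:2512.22935.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer,
2009.

\bibitem{W} F.-Y. Wang, \emph{Wasserstein convergence rate for empirical
measures of Markov processes}, arXiv:2309.04674. All references are to the
arXiv version.

\bibitem{Wn} F.-Y. Wang, \emph{Convergence in Wasserstein distance for
empirical measures of non-symmetric subordinated diffusion processes},
arXiv:2301.08420.

\bibitem{Ws} F.-Y. Wang, \emph{Asymptotics in Wasserstein distance for
empirical measures of Markov processes}, arXiv:2411.12996.

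\bibitem{Wsl} F.-Y. Wang, \emph{Dimension-free convergence rate in sliced
Wasserstein distance for empirical measures of Markov processes},
arXiv:2607.20150.

\bibitem{WW} F.-Y. Wang, B. Wu, \emph{Wasserstein convergence for empirical
measures of subordinated diffusions on Riemannian manifolds}, Potential Anal.
59 (2023), 933--954; arXiv:2107.11568.

\bibitem{WZ} F.-Y. Wang, J.-X. Zhu, \emph{Limit theorems in Wasserstein
distance for empirical measures of diffusion processes on Riemannian
manifolds}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023), 437--475.

\end{thebibliography}
\end{document}
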